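\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{cl}[theorem]
\newtheorem{claim}[cl]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcounter{ca}[theorem]
\newtheorem{case}[ca]{Case}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\uB}{\mathrm{uB}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title[Trees from two-step generic absoluteness]{Universally Baire representations from two-step generic absoluteness}
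\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tree representations are the standard source of generic absoluteness. At the first level beyond Woodin's $(\Sigma^2_1)^{\uB}$ absoluteness theorem, Wilson proved a partial converse, which needs a measurable limit of Woodin cardinals and produces the trees only in a forcing extension. We prove the full converse: at every limit $\lambda$ of Woodin cardinals, two-step $\exists^\bR(\Pi^2_1)^{\uB_\lambda}$ generic absoluteness holds iff the ground model has trees for all $(\Pi^2_1)^{\uB_\lambda}$ formulas. Combined with a translation theorem of Sargsyan, this shows that over a proper class of Woodin cardinals this form of absoluteness has exactly the strength of a strong cardinal. The method also shows that two-step $\Sigma^1_4$ absoluteness makes all $\mathbf{\Sigma}^1_3$ sets universally Baire.
\end{abstract}
\maketitle

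\section{Introduction}

Most proofs that forcing cannot change the truth of a statement about reals go through trees. If a formula is represented by a fixed tree in all generic extensions, then the existence of a real satisfying it is a matter of ill-foundedness and is therefore absolute. The question whether such absoluteness must come from trees goes back to the paper in which Feng, Magidor and Woodin \cite{FMW92} introduced the universally Baire sets. At the lowest level the answer is positive. By results of Martin and Solovay \cite{MS69}, Woodin \cite{Wo82} and \cite{FMW92}, two-step $\Sigma^1_3$ generic absoluteness holds iff every set has a sharp iff every $\mathbf{\Sigma}^1_2$ set is universally Baire. The classical proof uses Jensen's covering lemma. For full projective absoluteness, core model theory yields the consistency strength, which is that of infinitely many strong cardinals by work of Woodin and Hauser \cite{Ha95}, but that argument does not supply trees in $V$.

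In the presence of a limit $\lambda$ of Woodin cardinals the problem reappears higher up. Woodin showed that all $(\Sigma^2_1)^{\uB_\lambda}$ formulas are represented by trees. He also showed that their negations acquire trees once a ${<}\lambda$-strong cardinal and its double power set have been collapsed, see \cite{St09}. Such trees imply two-step $\exists^\bR(\Pi^2_1)^{\uB_\lambda}$ generic absoluteness. Wilson \cite{Wi17} took up the converse. He proved that if $\lambda$ is in addition measurable, then this absoluteness yields the trees in some extension of $V$ by a poset of size less than $\lambda$. This left open what happens at other limits of Woodin cardinals and under a proper class of Woodin cardinals. It also left open whether the trees exist in $V$ itself, even for measurable $\lambda$. Our main result settles these problems.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a limit of Woodin cardinals. The following are equivalent.
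\begin{enumerate}
\item Two-step $\exists^\bR(\Pi^2_1)^{\uB_\lambda}$ generic absoluteness holds below $\lambda$.
\item For every $(\Pi^2_1)^{\uB_\lambda}$ formula $\varphi(v)$ there is a tree $U\in V$ such that $p[U]=\{x\in\bR\mid\varphi(x)\}$ holds in every generic extension by a poset of size less than $\lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:class}
Suppose there is a proper class of Woodin cardinals. Then two-step $\exists^\bR(\Pi^2_1)^{\uB}$ generic absoluteness holds iff every $(\Sigma^2_1)^{\uB}$ formula has trees in the sense of Definition \ref{def:trees}. In particular, it implies that every $(\mathbf{\Sigma}^2_1)^{\uB}$ set of reals is universally Baire.
\end{corollary}

Sargsyan's translation procedure \cite{Sa17} turns the resulting information about derived models into a strong cardinal. This gives an exact equiconsistency, in which the upper bound is due to Woodin.

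\begin{corollary}\label{cor:equi}
The two theories below have the same consistency strength.
\begin{description}
\item[$T_1$] $\ZFC$ $+$ there is a proper class of Woodin cardinals $+$ two-step $\exists^\bR(\Pi^2_1)^{\uB}$ generic absoluteness.
\item[$T_2$] $\ZFC$ $+$ there is a proper class of Woodin cardinals $+$ there is a strong cardinal.
\end{description}
\end{corollary}

The plan of the proof resembles M\"uller's proof of Sargsyan's conjecture \cite{Mu25}, more precisely her argument that the cardinals produced by her translation procedure are fully strong. If some extender is missing, she passes to a small hull and finds the corresponding extender outside of its transitive collapse. That extender is given by a canonical operator, so it belongs to the collapse after all. By absoluteness of well-foundedness the collapse recognizes it, contrary to elementarity. We treat a missing witness to a $\Sigma^2_1$ statement in a similar way.

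In \cite{Mu25} the hulls are closed under the relevant operators because the ambient model is built from iteration strategies with condensation. We have no such strategies. The new ingredient is that generic absoluteness alone forces almost all hulls to be closed.

\begin{theorem}\label{thm:full}
Let $\lambda$ be a strong limit cardinal and let $T$ be a set of ordinals. Suppose that in every generic extension by a poset of size less than $\lambda$ we have $\omega_1^{L[T,x]}<\omega_1$ for all reals $x$. Let $\kappa<\lambda$ be an uncountable cardinal and let $a\subseteq\kappa$. Then for club many countable $M\prec H_{\kappa^+}$,
\[ \Pot(\kappa_M)\cap L[T,a_M]\subseteq\bar M, \]
where $\bar M$ is the transitive collapse of $M$ and $\kappa_M,a_M$ are the collapses of $\kappa,a$.
\end{theorem}

Note that $T$ is not collapsed here. The proof uses neither large cardinals nor fine structure. We shoot a club through the hulls that are not closed and specialize a tree, so that each missing set makes the $\omega_1$ of its hull countable. The result is then coded into a real. Deriving reshaping from a failure of condensation goes back to Jensen, and Schindler \cite{Sch01} used it for countable hulls of levels of $L$. The combination of Cohen reals, a collapse and specialization is the one by which Viale and Wei\ss\ \cite{VW11} obtain guessing models, building on Baumgartner \cite{Ba84}.

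The same forcing applies in the projective hierarchy.

\begin{theorem}\label{thm:proj}
\begin{enumerate}
\item Two-step $\Sigma^1_4$ generic absoluteness holds iff every $\Sigma^1_3$ formula has trees. In particular, it implies that every $\mathbf{\Sigma}^1_3$ set is universally Baire.
\item Suppose every projective relation has a projective uniformization. Then two-step projective generic absoluteness holds iff every projective set is universally Baire.
\end{enumerate}
\end{theorem}

We do not know whether the uniformization hypothesis in the second part can be dropped.

\section{Preliminaries and notation}

We work in $\ZFC$. Trees are trees on $\omega^n\times\gamma$ for some $n<\omega$ and some ordinal $\gamma$. When convenient, we regard trees, relations on ordinals and well-ordered sequences of reals as sets of ordinals. For a countable $M\prec H_\theta$ we let $\pi_M\colon\bar M\to M$ be the inverse of the transitive collapse and write $a_M=\pi_M^{-1}(a)$ for $a\in M$. If $\kappa\in M$ and $\kappa^+<\theta$, then $M\cap H_{\kappa^+}$ collapses to the $H_{\kappa_M^+}$ of $\bar M$. We use this to move clubs between different $H_\theta$'s without comment. If $T\in M$ is a tree, then $p[T_M]\subseteq p[T]$.

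\subsection{Trees and absoluteness}

A pair of trees is \emph{$\kappa$-absolutely complementing} if their projections are complements of each other in every $\Col(\omega,\kappa)$-generic extension. A set of reals belongs to $\uB_\lambda$ if for each $\kappa<\lambda$ it is the projection of the first tree of such a pair. It belongs to $\uB$, i.e., is universally Baire, if this holds for all $\kappa$. Once $\lambda$ is fixed, a \emph{small} extension is a generic extension by a poset of size less than $\lambda$.

\begin{definition}\label{def:trees}
A formula $\varphi(v)$ \emph{has trees} if for every $\kappa$ there are trees $S,U$ such that in $V$ and in all generic extensions by posets of size at most $\kappa$,
\[ p[S]=\{x\in\bR\mid\varphi(x)\}=\bR\setminus p[U]. \]
\end{definition}

A $(\Sigma^2_1)^{\uB_\lambda}$ formula is one of the form
\[ \exists B\in\uB_\lambda\;(\HC,\in,B)\vDash\psi[v], \]
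and a $(\Pi^2_1)^{\uB_\lambda}$ formula is the negation of such a formula. Prefixing an existential real quantifier gives the $\exists^\bR(\Pi^2_1)^{\uB_\lambda}$ formulas. The versions for $\uB$ are defined in the same way.

\begin{definition}
\emph{Two-step generic absoluteness} for a class of formulas says that for all successive set generic extensions $V[g]\subseteq V[g][h]$, all reals $x\in V[g]$ and all $\varphi$ in the class, $V[g]\vDash\varphi(x)$ iff $V[g][h]\vDash\varphi(x)$. We add the words \emph{below $\lambda$} if both extensions are required to be small.
\end{definition}

Our trees come from the following standard criterion, see \cite[Section 2]{FMW92} and \cite[Section 4]{St09}.

\begin{fact}\label{fact:criterion}
Let $A\subseteq\bR$, let $\dot A$ be a $\Col(\omega,\kappa)$-name for a set of reals and let $\theta$ be a sufficiently large regular cardinal. Suppose that for club many countable $M\prec H_\theta$ and all $g\in V$ that are $\Col(\omega,\kappa_M)$-generic over $\bar M$,
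\[ (\dot A_M)^g=A\cap\bar M[g]. \]
Then there are $\kappa$-absolutely complementing trees $(S,U)$ such that $p[S]=A$ and $\Col(\omega,\kappa)$ forces $p[S]=\dot A$.
\end{fact}

\subsection{Two forcings}

The first fact is Baumgartner's specialization theorem for trees with few branches \cite[Section 7]{Ba84}. Here a tree is meant in the order theoretic sense.

\begin{fact}\label{fact:special}
Let $\mathcal U$ be a tree of height and size $\omega_1$ with at most $\omega_1$ cofinal branches. Then some c.c.c.\ poset of size $\omega_1$ adds a function $f\colon\mathcal U\to\omega$ such that for each $s\in\mathcal U$ the set $\{t\geq s\mid f(t)=f(s)\}$ is a chain.
\end{fact}

The second is almost disjoint coding \cite{JS70}.

\begin{fact}\label{fact:ad}
There is an arithmetical function $\Phi\colon\bR^2\to\bR$ with the following property. For every partial function $h$ from $\bR$ to $\bR$, some c.c.c.\ poset of size at most $2^{\aleph_0}$ adds a real $x$ such that $\Phi(x,r)=h(r)$ for all $r$ in the domain of $h$.
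\end{fact}

\subsection{Derived models}\label{subsec:dm}

Let $\lambda$ be a limit of Woodin cardinals, let $G$ be $\Col(\omega,{<}\lambda)$-generic over $V$, and let $D=L(\bR^*,\Hom^*)$ be the derived model. Every small extension can be absorbed into such a $V[G]$. We use the following results of Woodin, Martin and Steel, see \cite{St09} and, for the theory of $\AD^+$, also \cite{La23}.

\begin{fact}\label{fact:dm}
\begin{enumerate}
\item $D\vDash\AD^+$, and $\Hom^*$ is the collection of sets that are Suslin and co-Suslin in $D$.
\item If $V[g]\subseteq V[G]$ is small and $x\in\bR^{V[g]}$, then $V[g]$ satisfies $\exists B\in\uB_\lambda\,(\HC,\in,B)\vDash\psi[x]$ iff $D$ satisfies the $\Sigma^2_1$ statement $\exists B\subseteq\bR\,(\HC,\in,B)\vDash\psi[x]$.
\item In $D$, the pointclass $\Sigma^2_1$ is closed under real quantifiers and has the scale property, every true $\Sigma^2_1$ statement about a real $x$ has a $\Delta^2_1(x)$ witness, and the relation $y\in\OD_x$ on reals is $\Sigma^2_1$.
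\item There is an $\eta<\lambda$ such that $p[S]\in\uB_\lambda$ for every $\eta$-absolutely complementing pair $(S,U)$.
\end{enumerate}
\end{fact}

We let $T^\lambda$ be the tree of a lightface $\Sigma^2_1$-scale on a universal $\Sigma^2_1$ set in $D$. It is definable in $D$, so by homogeneity it belongs to $V$ and does not depend on $G$. In $D$, every $\Sigma^2_1(x)$ set is the projection of a section of $T^\lambda$ that lies in $L[T^\lambda,x]$. By Fact \ref{fact:dm}(2), for each $(\Sigma^2_1)^{\uB_\lambda}$ formula $\varphi$ there is a section $T_\varphi\in V$ of $T^\lambda$ which projects to $\{x\mid\varphi(x)\}$ in all small extensions.

\section{Getting a reshaping sequence}

The next lemma contains all of the forcing except for one final coding. It arranges a continuous chain of hulls so that any ground model set which is missing from a limit hull collapses the index of that hull.

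\begin{lemma}\label{lem:reshape}
Let $\kappa$ be an uncountable cardinal, let $H=H_{\kappa^+}$, and let $\mathcal S$ be a stationary set of countable elementary substructures of $H$. There is an $\omega_1$-preserving poset, smaller than every strong limit cardinal above $\kappa$, which adds a continuous increasing chain $(M_i\mid i<\omega_1)$ of members of $\mathcal S$ with union $H$ and a sequence of reals $w=(w_i\mid i<\omega_1)$ with the following properties. Write $\pi_{jk}=\pi_{M_k}^{-1}\circ\pi_{M_j}$.
\begin{enumerate}[(a)]
\item Each $w_i$ is a pair whose first coordinate codes the system $(\bar M_j,\pi_{jk}\mid j\leq k\leq i)$.
\item If $i<\omega_1$ is a limit ordinal, $z\in V$, $z\subseteq\kappa_{M_i}$ and $z\notin\bar M_i$, then $i$ is countable in $L[z,w\res i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof $H$ denotes $(H_{\kappa^+})^V$. Let $\mathfrak c=(2^{\aleph_0})^V$ and let $V_1$ be obtained by adding $\mathfrak c^+$ Cohen reals. The set $\mathcal S$ remains stationary in $V_1$.

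In $V_1$ let $\bQ$ consist of the continuous sequences $(N_\xi\mid\xi\leq\gamma)$ of members of $\mathcal S$, where $\gamma<\omega_1$ and $N_\xi\in N_{\xi+1}$ for $\xi<\gamma$. The order is end-extension. Every condition can be extended so that its last model contains any given element of $H$. Call a countable elementary substructure $Y$ of a large $H_\chi^{V_1}$ \emph{suitable} if $\bQ\in Y$ and $Y\cap H\in\mathcal S$. The suitable structures form a stationary set. If $Y$ is suitable, then every decreasing $Y$-generic sequence of conditions has a lower bound, obtained by putting $Y\cap H$ on top of its union. Hence $\bQ$ adds no $\omega$-sequences. Let $V_2$ be a $\bQ$-extension of $V_1$. The generic chain $(N_\xi\mid\xi<\omega_1)$ has union $H$, so $|H|=\omega_1$ in $V_2$.

\begin{claim}\label{cl:branches}
If $b\in V_2$, $b\subseteq\kappa$ and $b\cap N_\xi\in V$ for all $\xi<\omega_1$, then $b\in V$.
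\end{claim}
\begin{proof}
We first use Silver's argument to see that $b\in V_1$. Otherwise some $q\in\bQ$ forces that $\dot b$ satisfies the hypothesis and is not in $V_1$. Working in $V_1$, take a suitable $Y$ containing $q$ and $\dot b$. Build conditions $q_s\in Y$ below $q$, for $s\in2^{<\omega}$, such that the sequence along each $t\in2^\omega$ is decreasing and $Y$-generic, and such that $q_{s^\frown0}$ and $q_{s^\frown1}$ disagree on ``$\beta\in\dot b$'' for some $\beta\in Y\cap\kappa$. The lower bound along $t$ puts $Y\cap H$ on the generic chain and decides $\dot b\cap Y$ to be some $b_t$. So $b_t\in V$. The $b_t$ are pairwise distinct and there are at least $\mathfrak c^+$ of them. But $V$ has only $\mathfrak c$ subsets of $Y\cap\kappa$, a contradiction.

Now suppose $b\in V_1\setminus V$. Let $\dot b$ be a name for $b$ in the Cohen forcing which is forced not to be in $V$. In $V$ take a countable $Y\prec H_\chi$ containing $\dot b$ and the forcing. Let $p$ be a condition and let $e\in V$. The condition $p\res Y$ belongs to $Y$ and leaves ``$\beta\in\dot b$'' undecided for some $\beta\in Y\cap\kappa$. So it has an extension in $Y$ which forces that $\dot b$ and $e$ disagree at $\beta$, and this extension is compatible with $p$. It follows that $b\cap Y\notin V$. This is impossible, as $Y\cap\kappa\subseteq N_\xi$ for some $\xi$.
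\end{proof}

In $V_2$ let
\[ \mathcal U=\{(\xi,e)\mid\xi<\omega_1,\ e\in V,\ e\subseteq N_\xi\cap\kappa\}, \]
where $(\xi,e)\leq(\xi',e')$ iff $\xi\leq\xi'$ and $e=e'\cap N_\xi$. This is a tree of height and size $\omega_1$. By Claim \ref{cl:branches} its cofinal branches are exactly those given by the sets $b\in\Pot(\kappa)^V$, so there are $\omega_1$ of them. Force to add $f\colon\mathcal U\to\omega$ as in Fact \ref{fact:special} and write
\[ K_s=\{t\geq s\mid f(t)=f(s)\}. \]
Baumgartner's poset consists of finite specializing functions on a subset of $\mathcal U$ without uncountable chains. Its square is c.c.c.\ as well, so it adds no cofinal branch to $\mathcal U$. Hence every unbounded $K_s$ lies on the branch given by some $b_s\in\Pot(\kappa)^V$.

Next use Fact \ref{fact:ad} to add a real $x_0$ such that for each $r\in\bR^V$ the real $\Phi(x_0,r)$ codes the least $\xi$ with $r\in N_\xi$. This completes the forcing.

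For a limit ordinal $\alpha<\omega_1$ let $\mathcal U_\alpha$ be the countable set of nodes $(\xi,e)$ with $\xi<\alpha$ and $e\in N_\alpha$. These sets form a continuous chain with union $\mathcal U$. So there is a club of limit ordinals $\alpha$ such that for every $s\in\mathcal U_\alpha$,
\begin{equation}\label{eq:club}
\text{$K_s$ is bounded below level $\alpha$, or $K_s$ is unbounded and $b_s\in N_\alpha$.}
\end{equation}
Let $(\alpha_i\mid i<\omega_1)$ enumerate this club and put $M_i=N_{\alpha_i}$. Choose $w_i$ as in (a) so that its second coordinate codes
\begin{itemize}
\item the real $x_0$ and the sequence $(\alpha_j\mid j\leq i)$,
\item the sequence $(\pi_{M_i}^{-1}(N_\xi\cap\kappa)\mid\xi<\alpha_i)$, and
\item the function $(\xi,\pi_{M_i}^{-1}(e))\mapsto f(\xi,e)$, for $(\xi,e)\in\mathcal U_{\alpha_i}$.
\end{itemize}

We verify (b). Fix $i$ and $z$ as there, and write $\pi=\pi_{M_i}$ and $X_\xi=\pi^{-1}(N_\xi\cap\kappa)$ for $\xi<\alpha_i$. Each $X_\xi$ is countable in $\bar M_i$, and their union is $\kappa_{M_i}$. By forming the direct limit, $L[w\res i]$ recovers $\bar M_i$, the sequence $(X_\xi\mid\xi<\alpha_i)$ and the function $(\xi,e)\mapsto f(\xi,\pi(e))$. Moreover, every ordinal below $\alpha_i$ is countable in $L[w\res i]$. Since $i\leq\alpha_i$, it suffices to show that $\alpha_i$ is countable in $L[z,w\res i]$.

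\begin{case}
There is a $\xi<\alpha_i$ with $z\cap X_\xi\notin\bar M_i$.
\end{case}

Let $h\in\bar M_i$ map $\omega$ onto $X_\xi$ and let $r$ be the characteristic function of $\{n\mid h(n)\in z\}$. Then $r\in V\cap L[z,w\res i]$ and $r\notin N_{\alpha_i}$. So $\Phi(x_0,r)$ is a real in $L[z,w\res i]$ coding an ordinal above $\alpha_i$.

\begin{case}
$z\cap X_\xi\in\bar M_i$ for all $\xi<\alpha_i$.
\end{case}

The nodes $s_\xi=(\xi,\pi(z\cap X_\xi))$ for $\xi<\alpha_i$ form a chain in $\mathcal U_{\alpha_i}$, and the function $\xi\mapsto f(s_\xi)$ belongs to $L[z,w\res i]$. Suppose it takes some value cofinally often in $\alpha_i$, and let $s$ be the first $s_\xi$ with that value. By \eqref{eq:club}, $K_s$ is unbounded and $b_s\in M_i$. Cofinally many $s_\xi$ belong to $K_s$, so all $s_\xi$ lie on the branch given by $b_s$. Then $z=\pi^{-1}(b_s)\in\bar M_i$, contrary to assumption.

Thus in $L[z,w\res i]$ the ordinal $\alpha_i$ is the union of $\omega$ bounded sets. Each of them is countable there, so $\alpha_i$ is countable as well.
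\end{proof}

\section{Almost all hulls are full}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Suppose the set $\mathcal S$ of countable $M\prec H_{\kappa^+}$ with $a\in M$ and
\[ \Pot(\kappa_M)\cap L[T,a_M]\not\subseteq\bar M \]
is stationary. Pass to an extension with $(M_i\mid i<\omega_1)$ and $w$ as in Lemma \ref{lem:reshape}.

We claim that every $i<\omega_1$ is countable in $L[T,w\res i]$. If $i$ is not a limit ordinal, this is clear from (a). If $i$ is a limit ordinal, then $a_{M_i}\in\bar M_i\in L[w\res i]$. Hence $L[T,a_{M_i}]$ is contained both in $V$ and in $L[T,w\res i]$. As $M_i\in\mathcal S$, this model contains a set $z$ to which (b) applies, and the claim follows.

Let $r_i$ be the least real coding $\omega+i$ in the canonical well-order of $L[T,w\res i]$. The $r_i$ are pairwise distinct. By Fact \ref{fact:ad} a further c.c.c.\ forcing adds a real $x$ with
\[ \Phi(x,r_i)=w_i\quad\text{for all }i<\omega_1. \]
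Now $r_i$ is obtained from $T$ and $w\res i$ by an absolute definition, and $w_i$ is obtained from $x$ and $r_i$. So this recursion can be carried out in $L[T,x]$, and that model contains all the $r_i$. We have reached a small extension in which $\omega_1^{L[T,x]}=\omega_1$, contradicting the hypothesis.
\end{proof}

\section{Proving that the trees exist}

In this section $\lambda$ is a limit of Woodin cardinals, and $D$ and $T=T^\lambda$ are as in Subsection \ref{subsec:dm}.

\subsection{Full hulls contain the missing witnesses}

Fix an infinite cardinal $\gamma<\lambda$. Apply Fact \ref{fact:dm}(4) in the $\Col(\omega,\gamma)$-extension. By homogeneity we get a cardinal $\eta$ with $\gamma\leq\eta<\lambda$ that is forced to have the property stated there. Let $\kappa=2^\eta$ and let $a\subseteq\kappa$ code an enumeration of $H_{\eta^+}$. Let $\theta$ be a regular cardinal much larger than $\lambda$.

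\begin{lemma}\label{lem:witness}
Let $M\prec H_\theta$ be countable with $\lambda,T,\gamma,\eta,a\in M$, and suppose
\begin{equation}\label{eq:full}
\Pot(\kappa_M)\cap L[T,a_M]\subseteq\bar M.
\end{equation}
Let $g\in V$ be $\Col(\omega,\gamma_M)$-generic over $\bar M$, let $x\in\bar M[g]$ be a real, and let $\varphi$ be a $(\Sigma^2_1)^{\uB_\lambda}$ formula. Then $x\in p[T_\varphi]$ iff $x\in p[(T_\varphi)_M]$.
\end{lemma}

\begin{proof}
Only the implication from left to right needs an argument. By \eqref{eq:full} and the choice of $a$, the models $L[T,a_M]$ and $\bar M$ have the same subsets of $\eta_M$, and $L[T,a_M]$ enumerates them in length $\kappa_M$. In particular $g$ is generic over $L[T,a_M]$. Let $K=L[T,a_M][g]$, which is an inner model of both $V$ and $D$. Considering nice names, we obtain
\begin{equation}\label{eq:agree}
\Pot(\eta_M)^K=\Pot(\eta_M)^{\bar M[g]},\qquad\Pot(\kappa_M)^K\subseteq\bar M[g],\qquad K\vDash 2^{|\eta_M|}\leq|\kappa_M|.
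\end{equation}

Let $\varphi(v)$ be the formula $\exists B\in\uB_\lambda\,(\HC,\in,B)\vDash\psi[v]$ and suppose $x\in p[T_\varphi]$. By Fact \ref{fact:dm} there is a set $B$ which is $\Delta^2_1(x)$ in $D$ and satisfies $(\HC^D,\in,B)\vDash\psi[x]$. There are sections $T_0,T_1\in K$ of $T$ that project to $B$ and to its complement in $D$. Put $\bar B=B\cap K=B\cap\bar M[g]$.

\begin{claim}
$(\HC^{\bar M[g]},\in,\bar B)\vDash\psi[x]$.
\end{claim}
\begin{proof}
Every set of reals that is definable over $(\HC^D,\in,B)$ from a real $y\in K$ is $\Sigma^2_1(x,y)$ in $D$. So it is the projection of a tree in $K$, and if it is nonempty, then it has a member in $K$. Coding hereditarily countable sets by reals, the Tarski--Vaught test gives $(\HC^K,\in,\bar B)\prec(\HC^D,\in,B)$. Finally, $\HC^K=\HC^{\bar M[g]}$ by \eqref{eq:agree}.
\end{proof}

\begin{claim}
In $\bar M[g]$ there is an $\eta_M$-absolutely complementing pair $(S_0,S_1)$ with $p[S_0]=\bar B$.
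\end{claim}
\begin{proof}
By \eqref{eq:agree}, a filter $h\subseteq\Col(\omega,\eta_M)$ is generic over $K$ iff it is generic over $\bar M[g]$, and then $K[h]$ and $\bar M[g][h]$ have the same reals. Such filters exist in $V$ below every condition. For $h\in V$, each real of $K[h]$ lies in exactly one of $p[T_0]$ and $p[T_1]$. So $(T_0,T_1)$ is $\eta_M$-absolutely complementing in $K$.

Work in $K$. For each nice $\Col(\omega,\eta_M)$-name for a real, choose a name for a branch witnessing that this real lies in $p[T_0]$ or in $p[T_1]$. By \eqref{eq:agree}, at most $|\kappa_M|$ ordinals occur as possible values of these branches. Restrict $T_0$ and $T_1$ to those ordinals and copy the resulting trees to trees $S_0,S_1$ on $\omega\times\kappa_M$. They have the same projections as $T_0,T_1$ in $K$ and in each $K[h]$. By \eqref{eq:agree}, they belong to $\bar M[g]$. Absoluteness of well-foundedness and the first sentence of this proof show that they are as required there.
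\end{proof}

By the choice of $\eta$ and the elementarity of $\pi_M$, the second claim implies that $\bar M[g]\vDash\bar B\in\uB_{\lambda_M}$. So by the first claim $\bar M[g]$ satisfies $\varphi(x)$, with $\lambda_M$ in place of $\lambda$. Using elementarity once more, $x\in p[(T_\varphi)_M]$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2). Then each $\exists^\bR(\Pi^2_1)^{\uB_\lambda}$ statement about a real $x$ says, in all small extensions containing $x$, that one fixed tree is ill-founded. So (1) holds.

Assume (1). We first check the hypothesis of Theorem \ref{thm:full} for $T$. This step is as in \cite{Wi17}. Let $x$ be a real in a small extension $V[g]\subseteq V[G]$. In $D$ only countably many reals are $\OD_x$, so there is a real $z\in D$ such that
\[ \forall y\in\bR\,\bigl(y\in\OD_x\rightarrow\exists n\;y=(z)_n\bigr). \]
By Fact \ref{fact:dm}(3) this is a $\Pi^2_1$ statement about $x$ and $z$. The real $z$ lies in a small extension of $V[g]$. So by Fact \ref{fact:dm}(2) and assumption (1) there is such a $z$ in $V[g]$. All reals of $L[T,x]$ are $\OD_x$ in $D$. Hence $\omega_1^{L[T,x]}$ is countable in $V[g]$.

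Now let $\varphi$ be a $(\Sigma^2_1)^{\uB_\lambda}$ formula and let $\gamma<\lambda$ be an infinite cardinal. Choose $\eta,\kappa,a,\theta$ as above. By Theorem \ref{thm:full}, club many countable $M\prec H_\theta$ satisfy \eqref{eq:full}. By Lemma \ref{lem:witness} we can apply Fact \ref{fact:criterion} to $p[T_\varphi]$ and the canonical name for $p[T_\varphi]$. This yields a tree $U_\gamma\in V$ such that $(T_\varphi,U_\gamma)$ is $\gamma$-absolutely complementing.

Let $U$ be the disjoint union of the trees $U_\gamma$ for $\gamma<\lambda$. The projections of $U$ and $T_\varphi$ are disjoint in $V$ and therefore in all generic extensions. Every small extension is contained in a $\Col(\omega,\gamma)$-extension for some $\gamma<\lambda$, so the two projections cover its reals. Thus $U$ is as required in (2) for the formula $\neg\varphi$.
\end{proof}

\subsection{A proper class of Woodin cardinals}

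Suppose there is a proper class of Woodin cardinals. Let $\mathcal C$ be the class of limits $\lambda$ of Woodin cardinals such that $\uB_\lambda=\uB$ holds in every extension by a poset of size less than $\lambda$. For each poset there is a bound on the cardinals needed to witness that sets of reals in its extensions are not universally Baire. Hence $\mathcal C$ is closed and unbounded.

\begin{proof}[Proof of Corollary \ref{cor:class}]
Trees give absoluteness as before. Conversely, two-step $\exists^\bR(\Pi^2_1)^{\uB}$ generic absoluteness implies clause (1) of Theorem \ref{thm:main} at each $\lambda\in\mathcal C$. The trees $T_\varphi$ and the trees from clause (2), for arbitrarily large $\lambda\in\mathcal C$, are as in Definition \ref{def:trees}.
\end{proof}

For the equiconsistency we need two known results.

\begin{fact}[Woodin, see \cite{St09,Wi17}]\label{fact:strong}
If there is a proper class of Woodin cardinals and $\kappa$ is strong, then two-step $\exists^\bR(\Pi^2_1)^{\uB}$ generic absoluteness holds after forcing with $\Col(\omega,2^{2^\kappa})$.
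\end{fact}

\begin{fact}[Sargsyan \cite{Sa17}]\label{fact:translation}
Suppose there is a stationary class of limits $\lambda$ of Woodin cardinals such that the derived model at $\lambda$ satisfies $\AD^++\theta_0<\Theta$. Then there is a transitive proper class model of $\ZFC$ with a proper class of Woodin cardinals and a strong cardinal.
\end{fact}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
By Fact \ref{fact:strong}, a model of $T_2$ has a generic extension satisfying $T_1$. Assume $T_1$ and let $\lambda\in\mathcal C$. By Theorem \ref{thm:main}, every $\Pi^2_1$ set of the derived model at $\lambda$ belongs to $\Hom^*$ and is therefore Suslin in that model. In particular, the relation $y\notin\OD_x$ has a uniformization $F$ there. If $F$ were ordinal definable from a real $x$, then $F(x)$ would be too. So the derived model satisfies $\theta_0<\Theta$.\footnote{The same argument applies to the larger version of the derived model, which has the same Suslin and co-Suslin sets and hence the same $\Sigma^2_1$ truths.} Since $\mathcal C$ is a club class, Fact \ref{fact:translation} gives a model of $T_2$.
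\end{proof}

\section{The projective case}

Here we know of no tree $T$ for which the hypothesis of Theorem \ref{thm:full} is expressible at the right level. Instead we use a uniformizing formula to single out the missing witness, and we apply Lemma \ref{lem:reshape} directly. Formulas in this section may contain real parameters from $V$.

\begin{lemma}\label{lem:step}
Let $1\leq k<m$. Suppose that two-step $\Sigma^1_{m+1}$ generic absoluteness holds and that every $\Pi^1_k$ formula has trees. Suppose also that for every $\Pi^1_k$ formula there is a $\Pi^1_m$ formula which uniformizes it in all generic extensions. Then every $\Sigma^1_{k+1}$ formula has trees.
\end{lemma}

\begin{proof}
Let $A(x)$ be the formula $\exists y\,B(x,y)$, where $B$ is $\Pi^1_k$. Fix an infinite cardinal $\gamma$ and let $\bP=\Col(\omega,\gamma)$, $\mu=(2^\gamma)^+$ and $\kappa=|H_\mu|$. Let $a$ be a relation on $\kappa$ such that $(\kappa,a,0)\cong(H_\mu,\in,\bP)$.

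Suppose $\nu$ is a countable ordinal and $(\nu,b,0)\cong(N,\in,\bP')$, where $N$ is a transitive model of $\ZFC^-$ and $\bP'$ is a poset. Call $(\nu,b)$ \emph{unsound} if there are an $N$-generic $h\subseteq\bP'$ and a real $x\in N[h]$ such that $A(x)$ is true but $N[h]\vDash\neg A(x)$. Otherwise call it \emph{sound}. For a surjection $g\colon\omega\to\nu$ let $u(b,g)$ be the real that codes $(\nu,b,0)$ via $g$. There is a $\Pi^1_k$ formula $B'$ such that, for any such $g$,
\[ (\nu,b)\text{ is unsound iff }\exists v\,B'(u(b,g),v). \]
Here $v$ codes $h$, a name for $x$, and a real $y$ with $B(x,y)$. Let $B''$ be a $\Pi^1_m$ formula uniformizing $B'$ in all generic extensions.

Every $H_\mu$-generic filter for $\bP$ is $V$-generic. So two-step absoluteness gives:
\begin{equation}\label{eq:sound}
\text{$(\kappa,a)$ is sound in every generic extension in which $\kappa$ is countable.}
\end{equation}

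It suffices to show that $(\kappa_M,a_M)$ is sound for club many countable $M\prec H_\theta$, where $\theta$ is large. Indeed, if such an $M$ also contains trees for $B$, then $A$ is absolute in both directions between $V$ and the $\bP_M$-extensions of $\bar M$ in $V$. Fact \ref{fact:criterion} then gives trees for $A$ and $\neg A$ in $V$ and $V^\bP$, and by two-step absoluteness they work in the intermediate extensions too.

Suppose there is no such club. Fix trees for $B'$ that work for posets of size $\kappa$. Let $\mathcal S$ be the set of all $M=M^*\cap H_{\kappa^+}$, where $M^*\prec H_\theta$ is countable, contains $a$ and these trees, and $(\kappa_M,a_M)$ is unsound. Then $\mathcal S$ is stationary.

Call $z\subseteq\nu^{<\omega}\times\omega\times\omega$ an \emph{answer} for $(\nu,b)$ if there is a countable family $\mathcal D$ of dense subsets of $\Col(\omega,\nu)$ with the following properties.
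\begin{enumerate}[(i)]
\item Every $g\colon\omega\to\nu$ meeting the sets in $\mathcal D$ is surjective, the set
\[ z^g=\{(n,l)\mid\exists p\subseteq g\;(p,n,l)\in z\} \]
is a real, and $B''(u(b,g),z^g)$ holds.
\item If $z^g(n)=l$ for all such $g\supseteq p$, then $(p,n,l)\in z$.
\end{enumerate}
Being an answer is $\Sigma^1_{m+1}$ in the codes. In any generic extension there is at most one answer for $(\nu,b)$. This is because $B''$ defines a function and two countable families of dense sets can be met simultaneously below any condition.

\begin{claim}\label{cl:answer}
For each $M\in\mathcal S$ there is a $z_M\in V\setminus\bar M$ which is the answer for $(\kappa_M,a_M)$ in all generic extensions.
\end{claim}
\begin{proof}
Let $z_M$ be the set of $(p,n,l)$ such that $p\in\Col(\omega,\kappa_M)$ forces over $V$ that the unique $v$ with $B''(u(a_M,\dot g),v)$ satisfies $v(n)=l$. In an extension where $\bR^V$ is countable, the dense sets of $V$ witness that $z_M$ is the answer, by two-step absoluteness for $B''$. By $\Sigma^1_{m+1}$ absoluteness it is the answer in $V$ and in all generic extensions.

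Suppose $z_M\in\bar M$. Let $M^*$ witness that $M\in\mathcal S$, and let $g$ be $\Col(\omega,\kappa_M)$-generic over $V$. By \eqref{eq:sound} and elementarity, $\bar M^*[g]\vDash\neg B'(u(a_M,g),z_M^g)$. So this pair of reals lies in the projection of the collapse of the tree for $\neg B'$, and hence in the projection of that tree itself. Then $B'$ fails for the pair in $V[g]$, contrary to the definition of $z_M$.
\end{proof}

Using G\"odel pairing we regard $z_M$ as a subset of $\kappa_M$. Apply Lemma \ref{lem:reshape} to $\mathcal S$. For a limit ordinal $i<\omega_1$ let $z_i=z_{M_i}$, and let $z_i=\emptyset$ for all other $i$. By Claim \ref{cl:answer} we can let $r_i$ be the least real of $L[z_i,w\res i]$ coding $\omega+i$. Use Fact \ref{fact:ad} to add a real $x^*$ with $\Phi(x^*,r_i)=w_i$ for all $i$, and call the resulting model $W$.

Consider the following statement $\Psi$, whose parameters are $x^*$ and a real coding $(\kappa_{M_0},a_{M_0})$. There are a countable limit ordinal $\delta$ and a sequence $(w'_i,z'_i,r'_i\mid i<\delta)$ such that
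\begin{enumerate}
\item the $w'_i$ code, as in Lemma \ref{lem:reshape}(a), the initial segments of one directed system, and its direct limit at each limit ordinal $i\leq\delta$ is well-founded;
\item writing $(\nu_i,b_i)$ for the image of $(\kappa_{M_0},a_{M_0})$ in the direct limit at $i$, the set $z'_i$ is the answer for $(\nu_i,b_i)$ if $i<\delta$ is a limit ordinal, and $z'_i=\emptyset$ otherwise;
\item $r'_i$ is the least real of $L[z'_i,w'\res i]$ coding $\omega+i$, and $w'_i=\Phi(x^*,r'_i)$;
\item $(\nu_\delta,b_\delta)$ is sound.
\end{enumerate}
In the codes, (1) and (3) are at most $\Sigma^1_2$, (2) is $\Sigma^1_{m+1}$ and (4) is $\Pi^1_{k+1}$. So $\Psi$ is $\Sigma^1_{m+1}$.

The statement $\Psi$ fails in $W$. By uniqueness of answers and induction on $i$, any sequence satisfying (1)--(3) is an initial segment of $(w_i,z_i,r_i\mid i<\omega_1)$. So $(\nu_\delta,b_\delta)=(\kappa_{M_\delta},a_{M_\delta})$, and this pair is unsound because $M_\delta\in\mathcal S$.

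On the other hand, $\Psi$ holds after collapsing $\omega_1^W$ over $W$. Take $\delta=\omega_1^W$ and the whole sequence $(w_i,z_i,r_i\mid i<\delta)$. The direct limit at $\delta$ is $(H_{\kappa^+})^V$, so $(\nu_\delta,b_\delta)=(\kappa,a)$, which is sound by \eqref{eq:sound}. This contradicts two-step $\Sigma^1_{m+1}$ generic absoluteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
For (1), trees for $\Pi^1_3$ formulas yield two-step $\Sigma^1_4$ absoluteness by absoluteness of well-foundedness. Conversely, assume two-step $\Sigma^1_4$ absoluteness. By \cite{Wo82} every set has a sharp, and this persists to generic extensions. So $\Pi^1_2$ formulas have trees by \cite{MS69}. Moreover, if all reals have sharps, then each $\Pi^1_2$ formula is uniformized by a $\Pi^1_3$ formula that depends only on the given formula, see \cite{Ma71} and \cite[Section 8H]{Mo09}. Now apply Lemma \ref{lem:step} with $k=2$ and $m=3$.

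For (2), first assume two-step projective absoluteness. That one projective formula uniformizes another is a projective statement, so it persists to all generic extensions. Starting from Shoenfield's trees for $\Pi^1_1$ formulas, Lemma \ref{lem:step} shows by induction on $k$ that all $\Pi^1_k$ formulas have trees.

The other direction is the usual argument with Skolem functions, which we include for completeness. Assume that all projective sets are universally Baire. It suffices to show that if a projective formula $B(x,y)$ has trees, then so does $\exists y\,B(x,y)$. Let $F$ be a projective uniformization of $B$, let $A$ be its domain, and let $A_{n,l}=\{x\in A\mid F(x)(n)=l\}$. Fix $\kappa$, trees for $B$, and $\kappa$-absolutely complementing pairs for $A$ and all $A_{n,l}$. Each of the following statements is equivalent to the well-foundedness of a tree built from the chosen trees.
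\begin{itemize}
\item If $B(x,y)$, then $x\in A$.
\item If $x\in A$, then for every $n$ there is an $l$ with $x\in A_{n,l}$.
\item If $x\in A_{n,y(n)}$ for all $n$, then $B(x,y)$.
\end{itemize}
So they remain true for the reinterpreted sets in every extension by a poset of size at most $\kappa$. Together they say that the pair chosen for $A$ represents $\exists y\,B(x,y)$ in these extensions.
\end{proof}

\end{document}
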